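# Collective and direct nonlinearities of a radiation gas, and the thresholds for pulse collapse

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a coherent electromagnetic pulse that interacts with a radiation gas through the quantum electrodynamical (QED) vacuum. The established theory couples the pulse to a sound wave in the gas. We show that this coupling violates a conservation law, whatever the collision rate, and that it omits a term which dominates at temperatures above 2–3 keV. The nonlinear refractive index is derived to first order in the gas density, for linear and circular polarization and without a fluid closure. It consists of a retarded collective part, obtained in closed form, and an instantaneous six-photon part. The resulting equation has no acoustic resonance, and its fastest instability is transverse filamentation. Sharp critical powers are established analytically in the limits of long and short pulses, together with powers below which pulses of any duration diffract. Short pulses, previously predicted to defocus, are found to self-focus.

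## I. INTRODUCTION

An intense light beam changes the refractive index of the medium that carries it, and above a critical power the induced lens overcomes diffraction (Chiao *et al.*, 1964). Since photons interact through virtual electron–positron pairs (Heisenberg and Euler, 1936), the medium may itself consist of light.

The theory of this effect is due to Marklund, Brodin, and Stenflo (2003), hereafter MBS. They coupled a Schrödinger equation for the pulse to an acoustic equation for the gas, and predicted that long pulses collapse while short, broad pulses defocus. Later work found oblique instabilities, collapse, and Mach cones, or photon wedges, largely by numerical means (Shukla and Eliasson, 2004; Shukla *et al.*, 2004a). These results are central to the review by Marklund and Shukla (2006), and are restated by Marklund and Lundin (2009).

The kinetic extensions of this theory retain either the acoustic equation (Shukla *et al.*, 2004b) or its angle-averaged force (Marklund *et al.*, 2004). Other studies treat a weak probe in a prescribed gas (Thoma, 2000; Kazinski and Sokolov, 2026), or constant fields in thermal equilibrium (Gies, 2000; Karbstein, 2026). To our knowledge, the MBS equations remain the only self-consistent description of a pulse and a radiation gas.

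That description has three defects:

- The force on a gas photon is averaged over directions before the response is computed, although it depends strongly on direction.
- The pressure is taken to be isotropic, although the photon–photon mean free path exceeds $10^{10}$ m even at a temperature of 10 keV.
- A six-photon process of the same order in the pulse intensity and the gas density is left out.

Here we remove all three and obtain the pulse equation (17). We then replace the variational and numerical collapse criteria by proofs for that equation, which give the critical powers (21).

The derivation uses the Galilean structure of light-front dynamics (Susskind, 1968; Kogut and Soper, 1970), familiar also from geodesics in plane-fronted gravitational waves (Duval *et al.*, 1991). The six-photon coefficient follows from known one-loop results, and for a Planck spectrum it is contained in the effective action of Gies (2000). What is new is its role in pulse propagation, the collective response, and the stability and threshold results.

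## II. EFFECTIVE FIELD THEORY OF A PULSE IN A RADIATION GAS

We set $\hbar=c=\epsilon_0=k_B=1$. Ahead of the pulse the gas is isotropic and unpolarized, with an arbitrary spectrum. It has energy density $\mathscr E_0$ and energy-weighted mean square frequency $\bar\omega^2$.

The pulse moves along $z$, with frequency $k_0$, width $w$, length $\ell$, and diffraction angle $\vartheta=1/k_0w$. Its electric field is $\mathbf E_p$, and $I=\langle E_p^2\rangle$ is the cycle-averaged energy density. With $m_e$ the electron mass, $\alpha$ the fine structure constant, and $E_{\rm crit}$ the Schwinger field, we assume

$$
\begin{gathered}
I\ll E_{\rm crit}^2,\qquad \mathscr E_0\ll\alpha E_{\rm crit}^2,\qquad \bar\omega\ll m_e,\qquad k_0\bar\omega\ll m_e^2,\qquad \kappa I\bar\omega\ll k_0,\\
\vartheta^2\ll\alpha,\qquad \vartheta^4\ll\kappa\mathscr E_0,\qquad k_0\ell\gg1,\qquad \bar\omega w\gg1,
\end{gathered}\tag{1}
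$$

where $\kappa=\alpha/(90\pi E_{\rm crit}^2)$. Collisions are neglected unless otherwise stated.

### A. Weak field limit

The Heisenberg–Euler Lagrangian is

$$
\mathscr L=\tfrac12(E^2-B^2)+\kappa\left[(E^2-B^2)^2+7(\mathbf E\cdot\mathbf B)^2\right].\tag{2}
$$

We add the pulse field $(\mathbf E_p,\hat{\mathbf z}\times\mathbf E_p)$ to the gas field $(\mathbf E,\mathbf B)$. The cross terms in the two invariants are $2\mathbf E_p\cdot\mathbf G$ and $(\hat{\mathbf z}\times\mathbf E_p)\cdot\mathbf G$, where $\mathbf G=\mathbf E_\perp+\hat{\mathbf z}\times\mathbf B$. The coupling is therefore

$$
\mathscr L_4=\kappa\left\{4(\mathbf E_p\cdot\mathbf G)^2+7\left[(\hat{\mathbf z}\times\mathbf E_p)\cdot\mathbf G\right]^2\right\}\;\longrightarrow\;\tfrac12 I\sum_{j=1}^2\lambda_jG_j^2,\tag{3}
$$

where the arrow denotes the cycle average. Here $(\lambda_1,\lambda_2)=(8\kappa,14\kappa)$ for polarization along the first transverse axis, and $\lambda_1=\lambda_2=11\kappa$ for circular polarization.

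A small term $\delta n\,E_p^2$ in the Lagrangian changes the refractive index by $\delta n$. Equation (3) thus gives

$$
n-1=\tfrac12\sum_j\lambda_j\rho_j,\qquad \rho_j=\langle G_j^2\rangle.\tag{4}
$$

Radiation of energy density $d\mathscr E$ moving at an angle $\theta$ to the $z$ axis contributes $(1-\cos\theta)^2d\mathscr E$ to $\rho=\rho_1+\rho_2$. For the unperturbed gas $\rho=\rho_0=4\mathscr E_0/3$, and we recover the known value $n-1=22\kappa\mathscr E_0/3$.

The nonlinear index to be found from (3) is of order $\kappa^2\mathscr E_0I$. The omitted terms are smaller than this by virtue of (1):

- Terms of third and fourth order in the gas field give collisions and relative corrections of order $\kappa\mathscr E_0$.
- The invariants of the pulse are of order $(\vartheta^2+\kappa\mathscr E_0)I$. They give a vacuum self-interaction $\delta n\sim\kappa I(\vartheta^2+\kappa\mathscr E_0)^2$.
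- The sextic Heisenberg–Euler term contributes at fourth order in $E_p$ only through these invariants, at relative order $(\vartheta^2+\kappa\mathscr E_0)/\alpha$.
- The octic term contributes at relative order $\mathscr E_0/\alpha E_{\rm crit}^2$.

### B. The direct six-photon term

One further term survives for a null pulse field. It carries two derivatives of the gas field, and so is absent from the constant-field Lagrangian.

Since $k_0\bar\omega\ll m_e^2$, a gas photon sees the pulse as a locally constant crossed field. Its one-loop dispersion relation is $\omega^2-k^2=\mu_\pm^2$, with (Narozhnyi, 1969; Ritus, 1972; Heinzl and Schröder, 2006, Eqs. (54) and (55))

$$
\mu_\pm^2=-\frac{\alpha m_e^2}{90\pi}\left[(11\pm3)\chi^2+\frac{8}{21}(10\pm3)\chi^4+O(\chi^6)\right],\qquad
\chi=\frac{\omega(1-\cos\theta)|\mathbf E_p|}{m_eE_{\rm crit}}.\tag{5}
$$

The $\chi^2$ term is already contained in (3). The $\chi^4$ term is of fourth order in the pulse field, and may therefore be evaluated on the unperturbed gas. Each photon contributes $-\mu_\pm^2/2\omega$ to the Lagrangian, and the number density is $d\mathscr E/\omega$. Averaging over polarizations and using $\langle(1-\cos\theta)^4\rangle=16/5$, we obtain

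$$
\mathscr L_6=\beta\kappa^2\mathscr E_0E_p^4,\qquad \beta=\frac{3840\pi}{7}\,\frac{\bar\omega^2}{\alpha m_e^2}.\tag{6}
$$

For a Planck spectrum, $\mathscr E_0=\pi^2T^4/15$ and $\bar\omega^2=40\pi^2T^2/21$. Then

$$
\mathscr L_6=\frac{8192\,\pi^5\alpha^3T^6}{59535\,m_e^{10}}E_p^4,\qquad \beta\approx17.0\left(\frac{T}{\rm keV}\right)^2,
$$

in agreement with the null-field value of Eq. (33) of Gies (2000).

The cycle average of $E_p^4$ is $3I^2/2$ for linear and $I^2$ for circular polarization. Differentiation with respect to $I$ gives $\delta n=n_dI$, where

$$
n_d=3\beta\kappa^2\mathscr E_0\quad\text{(linear)},\qquad n_d=2\beta\kappa^2\mathscr E_0\quad\text{(circular)}.\tag{7}
$$

The linear term $n-1$ varies with frequency by a relative amount of order $(k_0\bar\omega/m_e^2)^2$. Comparison with (7) shows that group velocity dispersion is negligible when $(m_e\ell)^2I\gg E_{\rm crit}^2$, which we assume.

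For linear polarization, Eq. (6) also drives a third harmonic. We omit it, which is legitimate if the direct term is small compared with the collective one, or if $I/E_{\rm crit}^2\ll(k_0/m_e)^2$, so that dispersion dephases the harmonic. Circular polarization needs no such restriction.

## III. NONLINEAR COLLECTIVE PHOTON INTERACTIONS

### A. Radiation gas response

We introduce $u=t-z$ and $s=(t+z)/2$. Thus $u$ labels the slices of the pulse, and $s$ measures the distance of propagation. From now on $\mathbf x$ and $\nabla$ are transverse.

In the gauge where the scalar potential equals $A_z$, we have $\mathbf G=-\partial_s\mathbf A_\perp$. The remaining component of the potential does not enter (3), and is eliminated as in the free theory. This leaves

$$
\mathscr L_{\rm gas}=\sum_j\left[\partial_uA_j\,\partial_sA_j-\tfrac12|\nabla A_j|^2+\tfrac12\lambda_jI(\partial_sA_j)^2\right].
$$

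A gas photon crosses the pulse in much less than a diffraction length, unless $\theta\lesssim\vartheta$. The exceptional photons carry a fraction $O(\vartheta^6)$ of $\rho$. We may therefore treat $I$ as independent of $s$ when computing the response. A mode $A_j\propto e^{-ips}$, where $p=\omega-k_z$, then obeys

$$
i\partial_uA_j=-\frac{1}{2p}\nabla^2A_j-\frac p2\lambda_jIA_j.\tag{8}
$$

This describes a particle of mass $p$ in two dimensions, with $u$ as time. Its velocity is $\mathbf v=\mathbf k_\perp/p$, so that $v=\cot(\theta/2)$ ahead of the pulse. Its acceleration is $\lambda_j\nabla I/2$, the same for all frequencies and directions.

Let $W_j(u,\mathbf x,\mathbf v)$ be the Wigner distribution of $G_j$, summed over $p$ at fixed $\mathbf v$. For $\bar\omega w\gg1$ it satisfies the closed equation

$$
\partial_uW_j+\mathbf v\cdot\nabla W_j+\tfrac12\lambda_j\nabla I\cdot\nabla_vW_j=0,\qquad \rho_j=\int W_j\,d^2v.\tag{9}
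$$

The element of solid angle is $4\,d^2v/(1+v^2)^2$, and $1-\cos\theta=2/(1+v^2)$. Every isotropic spectrum therefore gives the same unperturbed distribution,

$$
W_0(v)=\frac{2\mathscr E_0}{\pi(1+v^2)^4},\qquad \int W_0\,e^{-i\boldsymbol\xi\cdot\mathbf v}d^2v=\frac{\mathscr E_0}{12}\,\xi^3\mathcal K_3(\xi),\tag{10}
$$

where $\mathcal K_3$ is the modified Bessel function of the second kind.

Since $\kappa I\ll1$, we linearize (9). For $I\propto\exp(i\mathbf K\cdot\mathbf x-i\Omega u)$, the retarded solution is

$$
\delta W_j=-\frac i2\lambda_jI\int_0^\infty e^{i(\Omega-\mathbf K\cdot\mathbf v)\tau}\,\mathbf K\cdot\nabla_vW_0\,d\tau .
$$

Integrating over $\mathbf v$ by parts and using (10) with $\xi=K\tau$, we find

$$
\delta\rho_j=2\lambda_j\mathscr E_0\,R(\Omega/K)\,I,\qquad
R(\eta)=\frac1{48}\int_0^\infty\xi^4\mathcal K_3(\xi)\,e^{i\eta\xi}\,d\xi.\tag{11}
$$

Integrating instead over $\tau$, and then over the component of $\mathbf v$ normal to $\mathbf K$, gives

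$$
R(\eta)=\frac{35}{32}\int_{-\infty}^\infty\frac{v\,(1+v^2)^{-9/2}}{v-\eta-i0}\,dv,\qquad
\operatorname{Im}R=\frac{35\pi}{32}\frac{\eta}{(1+\eta^2)^{9/2}}.\tag{12}
$$

The kernel $\xi^4\mathcal K_3(\xi)/48$ is positive, has unit integral, and behaves as $\xi/6$ near the origin. Hence

$$
R(0)=1,\qquad |R(\eta)|<1\ \ (\eta\ne0),\qquad R(\eta)\simeq-\frac1{6\eta^2}\ \ (|\eta|\to\infty).\tag{13}
$$

In particular, the part of (3) that oscillates at $2k_0$ is weighted by $R(2k_0/K)=O(\vartheta^2)$, which justifies the cycle average.

Inserting (11) in (4), we obtain $\delta n=n_cRI$, where

$$
n_c=(\lambda_1^2+\lambda_2^2)\mathscr E_0=260\,\kappa^2\mathscr E_0\quad\text{(linear)},\qquad n_c=242\,\kappa^2\mathscr E_0\quad\text{(circular)}.\tag{14}
$$

The static limit can be checked independently. If $I$ does not depend on $u$, the conserved frequency of a gas photon is $p(1+v^2-\lambda_jI)/2$. Any function of this frequency gives $W_j\propto(1+v^2-\lambda_jI)^{-4}$, so that

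$$
\rho_j=\tfrac23\mathscr E_0(1-\lambda_jI)^{-3}.
$$

This agrees with (11) to first order. Thermal equilibrium is a distribution of this kind, so the static coefficient (14) holds also in the presence of collisions.

### B. Comparison with the acoustic model

The quantity $\rho$ is the density of the light-front momentum $p$ on a plane of constant $u$. The pulse does not change $p$, and collisions conserve its sum. Therefore, at any collision rate,

$$
\partial_u\rho+\nabla\cdot\sum_j\int\mathbf v\,W_j\,d^2v=0.\tag{15}
$$

*A plane pulse thus leaves $\rho$ unchanged.*

For a single coupling constant $\lambda$, the MBS equations give instead

$$
\frac{\delta\rho}{\rho_0}=2\lambda I\,\frac{K^2+2\Omega^2}{K^2-2\Omega^2}.\tag{16}
$$

At $K=0$ this equals $-2\lambda I$, contradicting (15). The predicted defocusing of broad pulses is therefore an artifact of averaging the force over angles.

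The correct ideal fluid limit follows from the moments of (9). Collisions conserve the sums of $p$, $p\mathbf v$, and $pv^2/2$. The photons then form a two-dimensional perfect gas with adiabatic index 2, and by (10) its unperturbed pressure is $\rho_0/4$. Hence

$$
\partial_u^2\delta\rho-\tfrac12\nabla^2\delta\rho=-\tfrac12\lambda\rho_0\nabla^2I,\qquad
\frac{\delta\rho}{\rho_0}=\frac{\lambda IK^2}{K^2-2\Omega^2}.
$$

Equation (16) agrees with neither this result nor the collisionless one.

The acoustic pole, which produces the photon wedges, is absent from (11). In real space the collisionless kernel is proportional to $\tau^{-3}(\nabla_v^2W_0)(\mathbf x/\tau)$, which is smooth at every distance $\tau>0$ behind the source. Energy is lost by Landau damping instead. The local frequency of the pulse changes at the rate $-k_0\partial_u\delta n$, so its energy $U$ obeys

$$
\frac{dU}{ds}=-\int I\,\partial_u\delta n\,d^2x\,du=-n_c\int\Omega\operatorname{Im}R\,|\tilde I|^2\,\frac{d^2K\,d\Omega}{(2\pi)^3}\le0,
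$$

where $\tilde I$ is the Fourier transform of $I$.

### C. The pulse equation and instability analysis

Let $\psi$ be the envelope, normalized so that $I=|\psi|^2$. The uniform part of the index is removed by a phase factor and a shift of $u$. The paraxial equation then reads

$$
i\partial_s\psi+\frac{1}{2k_0}\nabla^2\psi+k_0\left(n_cR|\psi|^2+n_d|\psi|^2\right)\psi=0,\tag{17}
$$

where $R$ acts on $|\psi|^2$ as the Fourier multiplier (11). Equation (17) replaces the MBS system.

We now measure $\mathbf x$, $u$, and $\ell$ in units of $w$, and $s$ in units of $2k_0w^2$. With $\Psi=[2k_0^2w^2(n_c+n_d)]^{1/2}\psi$, we have

$$
i\partial_s\Psi+\nabla^2\Psi+V\Psi=0,\qquad V=\left[\gamma+(1-\gamma)R\right]|\Psi|^2,\qquad \gamma=\frac{n_d}{n_c+n_d}.\tag{18}
$$

Consider a uniform pump of real amplitude $\Psi_0$. We remove its nonlinear phase and add a perturbation $f+ig$ of the same polarization. For Fourier components proportional to $\exp(\Lambda s+i\mathbf K\cdot\mathbf x-i\Omega u)$, we find $\Lambda f=K^2g$ and $\Lambda g=(2Z-K^2)f$. Thus

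$$
\Lambda^2=K^2(2Z-K^2),\qquad Z=\Psi_0^2\left[\gamma+(1-\gamma)R(\Omega/K)\right].\tag{19}
$$

Writing $D=2Z-K^2$, we have

$$
(\operatorname{Re}\Lambda)^2=\tfrac12K^2\left(|D|+\operatorname{Re}D\right)\le\tfrac14|D+K^2|^2=|Z|^2 .
$$

Together with (13), this gives

$$
\operatorname{Re}\Lambda\le\Psi_0^2,\tag{20}
$$

with equality exactly when $\Omega=0$ and $K=|\Psi_0|$. The fastest mode is transverse filamentation, with growth rate $k_0(n_c+n_d)I$ per unit length. The resonant oblique modes at $K=\sqrt2\,|\Omega|$, which dominate the acoustic model, do not occur.

### D. Pulse collapse

Since $V$ is real, each slice conserves $N(u)=\int|\Psi|^2d^2x$. Let $N_c\approx11.70$ be the value of this integral for the Townes profile $Q$, the positive localized solution of $\nabla^2Q-Q+Q^3=0$. We define

$$
P_L=\frac{N_c}{2k_0^2(n_c+n_d)},\qquad P_S=\frac{N_c}{2k_0^2n_d}=\frac{P_L}{\gamma}.\tag{21}
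$$

The power in a slice is $P_LN(u)/N_c$. Below, $N$ and $P$ denote peak values.

We take initial pulses $\Psi_0=\Phi_0(u/\ell,\mathbf x)$, where $\Phi_0$ is smooth and decays rapidly with all its derivatives. Because the response is retarded, the slices have no conserved Hamiltonian, and the usual virial argument cannot be applied directly.

#### 1. Basic estimates

For a function $f(u)=\int\hat f(\Omega)e^{-i\Omega u}d\Omega$ with values in a Banach space $X$, we use the Wiener norm

$$
\|f\|_{\mathcal AX}=\int\|\hat f(\Omega)\|_X\,d\Omega
$$

(cf. Colin and Lannes, 2009). It dominates $\sup_u\|f(u)\|_X$ and is unchanged by stretching $u$. Since products become convolutions, multilinear estimates between spaces $X$ carry over to $\mathcal AX$ with the same constants.

For an interval $J$ of distances, let $\|f\|_J$ denote the norm in $\mathcal AL^4(J\times\mathbb R^2)$. The bound $|R|\le1$, Plancherel's theorem, and Hölder's inequality give

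$$
\big\|f_3\,[\gamma+(1-\gamma)R](f_1\bar f_2)\big\|_{\mathcal AL^{4/3}}\le\|f_1\|_J\|f_2\|_J\|f_3\|_J.\tag{22}
$$

A solution of $i\partial_sf+\nabla^2f=F$ on an interval starting at $s_0$ obeys the Strichartz estimates

$$
\begin{aligned}
\|f\|_{L^4}&\le2^{-1/2}\|f(s_0)\|_2+C_0\|F\|_{L^{4/3}},\\
\sup_s\|f(s)\|_2&\le\|f(s_0)\|_2+2^{-1/2}\|F\|_{L^{4/3}}.
\end{aligned}\tag{23}
$$

The constant $2^{-1/2}$ is due to Foschi (2007). The free propagator has norm at most $(4\pi|s|)^{-1/2}$ from $L^{4/3}(\mathbb R^2)$ to $L^4(\mathbb R^2)$. The sharp Hardy–Littlewood–Sobolev inequality in $s$ (Lieb, 1983) therefore allows

$$
C_0=\frac{\Gamma(1/4)}{2\sqrt\pi\,\Gamma(3/4)}\approx0.835 .
$$

By (22) and (23), the integral form of (18) is a contraction on short intervals. It has a unique solution, which continues as long as $\|\Psi\|_{[0,S]}$ stays bounded (see Cazenave, 2003, for this standard argument).

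Suppose that $\|\Psi\|_{[0,\infty)}$ is finite. By dominated convergence, we can cut the half-line into finitely many intervals on which $\|\Psi\|_J\le\delta$, with $\delta$ small. On each interval, apply (22) and (23) to the first and then the second transverse derivatives of $\Psi$. The highest derivative appears on the right with the factor $3C_0\delta^2$, and can be absorbed.

The $H^2(\mathbb R^2)$ norm is therefore bounded uniformly in $s$ and $u$, and so is the intensity. The bound depends only on $\|\Psi_0\|_{\mathcal AH^2}$ and the number of intervals. Moreover, (23) shows that $\Psi$ approaches a free wave as $s\to\infty$. We then say that the pulse *diffracts*.

#### 2. Pulses of arbitrary duration

Let $\Psi_0=h(u/\ell)\phi(\mathbf x)$ with $\hat h\ge0$, as for a Gaussian or sech envelope. Then $\|\Psi_0\|^2_{\mathcal AL^2}=N$. The function $X(S)=\|\Psi\|_{[0,S]}$ is continuous, starts at zero, and satisfies

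$$
X-C_0X^3\le(N/2)^{1/2}.
$$

The left-hand side has the maximum $\tfrac23(3C_0)^{-1/2}$, attained at $X=(3C_0)^{-1/2}$. If $N<8/(27C_0)\approx0.355$, this value of $X$ cannot be reached. Thus *every such pulse diffracts, whatever its duration and transverse shape, if*

$$
P\le0.03\,P_L.\tag{24}
$$

#### 3. Long and short pulses

In the variable $y=u/\ell$, the multiplier becomes $R_\ell=R(\Omega/\ell K)$. By (13), it tends almost everywhere to $R_*=1$ as $\ell\to\infty$, and to $R_*=0$ as $\ell\to0$. The limiting equation is

$$
i\partial_s\Phi+\nabla^2\Phi+r|\Phi|^2\Phi=0,\qquad\Phi|_{s=0}=\Phi_0,\tag{25}
$$

with $r=1$ and $r=\gamma$, respectively. Here $y$ is a parameter.

*a. Convergence.* Suppose that the slices of $\Phi$ are bounded in $L^4(J\times\mathbb R^2)$ uniformly in $y$, where $J=[0,S]$ or $[0,\infty)$.

For each $y$, cut $J$ into intervals on which this norm is small. Their number is bounded independently of $y$. Apply (23) to Eq. (25) and to its first two $y$ derivatives. The $L^4$ norms of $\Phi$, $\partial_y\Phi$, and $\partial_y^2\Phi$ are then bounded by $C\sum_{j\le2}\|\partial_y^j\Phi_0(y)\|_2$, which is integrable in $y$. Hence $\|\hat\Phi(\Omega)\|_{L^4}\le C/(1+\Omega^2)$, and $\|\Phi\|_J$ is finite.

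The function $\Phi$ solves (18) up to an error whose $\mathcal AL^{4/3}$ norm is at most

$$
\varepsilon_\ell=\big\|(R_\ell-R_*)|\Phi|^2\big\|_{\mathcal AL^2(J\times\mathbb R^2)}\,\|\Phi\|_J .
$$

Since $|R_\ell-R_*|\le2$, dominated convergence gives $\varepsilon_\ell\to0$.

Now cut $J$ into finitely many intervals $J'$ with $\|\Phi\|_{J'}\le\delta$. On such an interval, starting at $s_0$, let $d$ be the sum of the $\mathcal AL^4$ and $\mathcal AL_s^\infty L^2_x$ norms of $\Psi-\Phi$. Equations (22) and (23) give

$$
d\le C\left[\|(\Psi-\Phi)(s_0)\|_{\mathcal AL^2}+\varepsilon_\ell+\delta^2d+d^3\right].
$$

Fix $\delta$ with $C\delta^2\le1/4$. When the first two terms are small, continuity in the upper endpoint shows that $d$ is at most $2C$ times their sum. Passing through the intervals in turn, we conclude that $\Psi$ exists on $J$ for $\ell$ close enough to its limit, and that

$$
\|\Psi-\Phi\|_J+\sup_{s\in J,\;y}\|\Psi-\Phi\|_2\longrightarrow0.\tag{26}
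$$

*b. Below threshold.* Let $H[f]=\|\nabla f\|_2^2-\tfrac r2\|f\|_4^4$. For $\|f\|_2^2\le N$, Weinstein's (1983) inequality $\|f\|_4^4\le(2N/N_c)\|\nabla f\|_2^2$ gives

$$
H[f]\ge\frac{N_c-rN}{2N}\|f\|_4^4 .
$$

Equation (25) conserves $H$ and obeys the pseudoconformal law $4s^2H[e^{-i|\mathbf x|^2/4s}\Phi]=\|\mathbf x\Phi_0\|_2^2$ (Cazenave, 2003). For $rN<N_c$, adding the two resulting bounds yields

$$
(1+4s^2)\|\Phi(s)\|_4^4\le\frac{2N}{N_c-rN}\left(H[\Phi_0]+\|\mathbf x\Phi_0\|_2^2\right).
$$

The right-hand side is bounded in $y$, so (26) holds with $J=[0,\infty)$. The pulse diffracts, and its intensity remains bounded uniformly in the limit.

*c. Above threshold.* Suppose that some slice has $H<0$. For every $N>N_c/r$, this is achieved by a transverse profile proportional to $Q$. The virial identity $\partial_s^2\|\mathbf x\Phi\|_2^2=8H$ shows that this slice cannot exist for all $s$ (Glassey, 1977).

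Let $S_*<\infty$ be the supremum of the distances $S$ for which the hypothesis of part *a* holds. Then $|\Phi|$ is unbounded on $[0,S_*)$. Otherwise the $L^4$ norms of all slices, and hence their $H^1$ norms, would be uniformly bounded, and local existence would extend $\Phi$ beyond $S_*$.

Given any level of intensity, there are thus a distance $S<S_*$, a slice, and a disc on which $|\Phi|^2$ exceeds that level. By (26), the mean of $|\Psi|^2$ over the disc also exceeds it when $\ell$ is close enough to its limit.

We have therefore shown the following for Eq. (17).

> *The sharp threshold for long pulses is $P_L$. Every profile with $P<P_L$ diffracts once $\ell$ is large enough. For every $P>P_L$ there are profiles whose intensity gain, within a fixed number of diffraction lengths, tends to infinity as $\ell\to\infty$. The same statements hold for short pulses, $\ell\to0$, with $P_S$ in place of $P_L$.*

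For a Gaussian transverse profile with a flat phase, $H<0$ means $rN>4\pi$, which is about 1.074 times the critical value. Since $\ell$ is the ratio of length to width, the short-pulse limit is compatible with many optical cycles. Physically, it requires the terms omitted in Sec. II.A to be small compared with $n_dI$ as well.

#### 4. Short pulses in a cold gas

When $\gamma\ll1$, the two thresholds are far apart. We now bound from below the rate at which the threshold rises as the pulse is shortened.

Let $Y$ be the space of functions $f$ for which $e^{-is\nabla^2}f(s)$ is bounded and has bounded quadratic variation in $L^2(\mathbb R^2)$. Let $f_M$ be the part of $f$ with $K\sim M$, where $M$ is a power of 2. We use two known facts.

First, for every $b<1/2$,

$$
\|f_M\,g_{M'}\|_{L^2}\le C_b\,(M/M')^b\,\|f_M\|_Y\|g_{M'}\|_Y,\qquad M\le M'.\tag{27}
$$

This is Bourgain's (1998) bilinear estimate, which has $b=1/2$ for free waves. The transfer and interpolation results of Hadac *et al.* (2009, Sec. 2) extend it to $Y$ with a logarithmic loss, which is absorbed by lowering $b$.

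Second, the Duhamel integral $\mathcal DF=\int_0^se^{i(s-s')\nabla^2}F\,ds'$ satisfies (Hadac *et al.*, 2009)

$$
\|\mathcal DF\|_Y\le C\sup_{\|g\|_Y\le1}\Big|\iint F\bar g\,d^2x\,ds\Big| .
$$

Fix $0<a<b<1/2$, and set $\|f\|_{Y^a}^2=\sum_MM^{2a}\|f_M\|_Y^2$. Then

$$
\|\mathcal D(Vf)\|_{Y^a}\le C\|V\|_{L^2}\|f\|_{Y^a},\qquad
\big\||\nabla|^{2a}(f\bar g)\big\|_{L^2}\le C\|f\|_{Y^a}\|g\|_{Y^a}.\tag{28}
$$

For the first inequality, use the duality bound and $|\iint Vf_M\bar g_{M'}|\le\|V\|_{L^2}\|f_Mg_{M'}\|_{L^2}$. For the second, note that $f_M\bar g_{M'}$ has wavenumbers at most $C\max(M,M')$. In both cases, (27) leaves a sum whose kernel is bounded by $\min(M/M',M'/M)^{b-a}$, and this kernel defines a bounded operator on square-summable sequences.

On $J=[0,S]$, define

$$
\nu=\|V\|_{\mathcal AL^2},\qquad \zeta(\Omega)=\|\hat\Psi(\Omega)\|_{Y^a},\qquad \zeta_0(\Omega)=\big\||\nabla|^a\hat\Psi_0(\Omega)\big\|_2,
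$$

and let $q=1/(1-a)$. Regard (18) as a linear equation with the potential $V$. By (23), (28), and Young's convolution inequality, its Born series converges when $\nu$ is below a constant $\nu_0$. It gives

$$
\|\Psi\|_J\le C\|\Psi_0\|_{\mathcal AL^2},\qquad \|\zeta\|_{L^q}\le C\|\zeta_0\|_{L^q}.\tag{29}
$$

Next, (13) implies $|R(\Omega/K)|\le C(K/|\Omega|)^{2a}$. The second inequality in (28) and the Hardy–Littlewood–Sobolev inequality therefore give

$$
\nu\le\gamma\|\Psi\|_J^2+C\iint\frac{\zeta(\Omega)\zeta(\Omega')}{|\Omega-\Omega'|^{2a}}\,d\Omega\,d\Omega'
\le\gamma\|\Psi\|_J^2+C\|\zeta\|_{L^q}^2 .
$$

For a profile of fixed shape, scaling shows that $\|\Psi_0\|_{\mathcal AL^2}^2\propto N$ and $\|\zeta_0\|_{L^q}^2\propto N\ell^{2a}$. Thus $\nu\le\nu_0$ implies $\nu\le CN(\gamma+\ell^{2a})$.

If the last expression is below $\nu_0$, continuity in $S$ prevents $\nu$ from ever reaching $\nu_0$, and (29) holds for all distances. We put $\sigma=2a$ and restore the width. *For every pulse shape and every $0<\sigma<1$, the pulse diffracts if*

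$$
P<\frac{c_\sigma P_L}{\gamma+(\ell/w)^\sigma},\tag{30}
$$

*where $c_\sigma>0$ depends only on $\sigma$ and the shape.* Collective self-focusing is thus suppressed in pulses that are shorter than they are wide, because the gas photons have no time to move across them.

## IV. APPLICATIONS

For blackbody radiation and a circularly polarized pulse, Eqs. (7), (14), and (21) give

$$
P_L\approx\frac{1.8\times10^{36}\ {\rm W}}{242+34\,(T/{\rm keV})^2}\left(\frac{\rm keV}{T}\right)^4\left(\frac{\rm keV}{k_0}\right)^2.\tag{31}
$$

The power $P_S$ is obtained by omitting the number 242. For linear polarization the denominator is $260+51\,(T/{\rm keV})^2$. The direct term exceeds the collective one above 2.7 keV for circular polarization, and above 2.3 keV for linear polarization.

As an example, take circular polarization and $T=k_0=10$ keV. The acoustic model with $\lambda=11\kappa$ has the static coefficient $\tfrac43\lambda^2\mathscr E_0\approx161\,\kappa^2\mathscr E_0$. The two theories compare as follows.

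| | Acoustic model | Equation (17) |
|---|---|---|
| Threshold for long pulses | $1.1\times10^{28}$ W | $4.9\times10^{26}$ W |
| Threshold for short pulses | none (defocusing) | $5.3\times10^{26}$ W |

A pulse of radius 1 cm at this power has $I\approx3\times10^{-4}E_{\rm crit}^2$. Its diffraction length, $k_0w^2\approx5\times10^6$ m, is far below the mean free path, and the conditions (1) are met. Such parameters could arise only in extreme astrophysical environments, where the response of any plasma present would have to be added.

## V. CONCLUSION AND OUTLOOK

We have derived the leading nonlinear refractive index of a radiation gas without a fluid closure. It respects the conservation law (15), which the acoustic model violates, and it includes the six-photon term that dominates in a hot gas. The oblique resonance, the photon wedges, and the defocusing of broad pulses all disappear. In their place we find the growth rate bound (20), the two sharp thresholds (21), and the conditions (24) and (30) that exclude collapse.

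Equation (17) is a leading-order result under the ordering of Sec. II, while the statements of Secs. III.C and III.D follow from it without further approximation. Collapse has been established as unbounded amplification in the long- and short-pulse limits. We have not proved that a singularity forms at a fixed aspect ratio, although the physical equation in any case ceases to apply before a singularity is reached. The exact threshold for $\ell\sim w$, elliptical polarization, and pulse splitting by group velocity dispersion remain to be studied.
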